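# A contact-set proof of the Darvas–Xia theorems on algebraic singularity types and test configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darvas and Xia computed the growth of $h^0(X,L^k\otimes\mathcal I(ku))$ for an ample line bundle $L$ and an arbitrary $\omega$-psh function $u$. They also characterized the closures of algebraic singularity types and of test configurations. We give a short proof of these theorems. It rests on one estimate: if $\varphi\le 0$ is $\omega$-psh, the number of conditions that $\mathcal I(k\varphi)$ imposes on sections of $L^k$ is controlled by $k^n$ times the ordinary volume of $\{\varphi<0\}$. The estimate is both uniform and asymptotically sharp. It follows from one application of Hörmander's $L^2$ estimate and Lebesgue's density theorem.

## 1. Introduction

### Statements

Let $X$ be a connected projective manifold of dimension $n$. Let $L$ be a Hermitian line bundle with Chern form $\omega>0$, and let $T$ be any Hermitian line bundle. Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\mathrm{PSH}=\mathrm{PSH}(X,\omega)$. Functions on $X$ are integrated against $\omega^n$. We write $|U|=\int_U\omega^n$ and $V=|X|$. For $u\in\mathrm{PSH}$ put
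$$H_k=H^0(X,T\otimes L^k),\qquad H_k(u)=H^0(X,T\otimes L^k\otimes\mathcal I(ku))=\Big\{s\in H_k:\int_X|s|^2e^{-ku}<\infty\Big\}.$$
Their dimensions are $h_k\sim Vk^n/n!$ and $h_k(u)$.

Write $v\preceq u$ if $v\le u+O(1)$. Define
$$P[u]=\operatorname{usc}\sup\{v\in \mathrm{PSH}: v\le0,\ v\preceq u\},$$
$$Q[u]=\sup\{v\in\mathrm{PSH}: v\le 0,\ \mathcal I(cv)=\mathcal I(cu)\text{ for all }c>0\}.$$
The second envelope is denoted $P[u]_{\mathcal I}$ in [DX1]. Using non-pluripolar products, put
$$m_i(u)=\int_X\omega_u^i\wedge\omega^{n-i},\qquad m(u)=m_n(u),\qquad a(u)=m(Q[u]).$$
The pseudometric $d_{\mathcal S}([u],[v])$ on singularity types is comparable, up to dimensional constants, to
$$\sum_i\big(2m_i(\max(u,v))-m_i(u)-m_i(v)\big)\tag{1}$$
by [DDL3, §3]. The set $\mathcal A$ of analytic types consists of those locally of the form $c\log\sum|f_j|^2+O(1)$, with $f_j$ holomorphic and $c>0$ fixed. The subset $\mathcal Z$ of algebraic types consists of those having a representative with $c$ rational, $f_j$ algebraic and smooth remainder.

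**Theorem A** ([DX1, Theorem 1.4]). *For every $u\in\mathrm{PSH}$,*
$$\lim_{k\to\infty}\frac{n!}{k^n}h_k(u)=a(u)\ge m(u).\tag{2}$$
*If $m(u)>0$, the following are equivalent: (i) equality holds in (2); (ii) $P[u]=Q[u]$; (iii) $[u]\in\overline{\mathcal Z}$; (iv) $[u]\in\overline{\mathcal A}$.*

Let $\mathcal R^1$ be the space of finite energy geodesic rays $r=(r_t)_{t\ge0}$ with $r_0=0$, with the metric $d_1^c(r,r')=\lim_{t\to\infty} d_1(r_t,r'_t)/t$. Let $\mathcal T\subset\mathcal F\subset\mathcal R^1$ be the rays induced by ample test configurations and by filtrations; §6 recalls the definitions. Let $E$ be the Monge–Ampère energy, normalized by $E(c)=c$ on constants. Put
$$E(r)=E(r_1),\qquad \hat r_\tau=\inf_{t>0}(r_t-t\tau).$$
Call $r$ *normalized* if $\sup_Xr_t=0$ for all $t$.

**Theorem B** ([DX1, Theorem 1.1]). *For normalized $r\in\mathcal R^1$ the following limit exists, and*
$$J(r):=\lim_{k\to\infty}\int_{-\infty}^0\Big(\frac{h_k(\hat r_\tau)}{h_k}-1\Big)d\tau\ \ge\ E(r).\tag{3}$$
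*Equality is equivalent to each of the following:*

- *(i) $n!\,k^{-n}h_k(\hat r_\tau)\to m(\hat r_\tau)$ for all $\tau<0$;*
- *(ii) $Q[\hat r_\tau]=\hat r_\tau$ for all $\tau\le0$;*
- *(iii) $r\in\overline{\mathcal T}$;*
- *(iv) $r\in\overline{\mathcal F}$.*

**Theorem C** ([DX1, Theorem 1.2]). *The Berman–Boucksom–Jonsson projection $\Pi:\mathcal R^1\to\overline{\mathcal T}$ is continuous. For normalized $r$, the non-Archimedean energy $E(\Pi r)$ equals $J(r)$.*

### Earlier proofs

Darvas and Xia [DX1] first treat rays and then deduce Theorem A. Their lower bound uses Berndtsson's positivity theorem, the quantization of $d_1$ and $E$ on $\mathcal E^1$, determinant slopes of families of Hermitian norms, and approximation of rays by Kähler currents. Their upper bound uses quasi-equisingular approximation and Bonavero's singular Morse inequalities. They also extend the Ross–Witt Nyström correspondence to finite energy rays and use the non-Archimedean theory of [BBJ].

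The simplest earlier proof of Theorem A known to me is in [DX2]. It starts from Bonavero's theorem and shows that both sides of the volume formula converge along an approximation by analytic singularities. It also covers pseudoeffective $L$, which we do not treat. The most recent systematic account is Xia's book [X2]. Finski [F1, F2] has related results for multiplicative families of subspaces, which the $H_k(u)$ in general are not.

### What is new

We prove Theorems A–C in full from the following estimate.

**Theorem 1.** *Let $\varphi\in\mathrm{PSH}$ with $\varphi\le0$, and put $U=\{\varphi<0\}$. Then*
$$h_k-h_k(\varphi)\le Ck^n|U|\quad\text{for all }k\ge1,\tag{4}$$
*with $C$ independent of $\varphi$ and $k$, and*
$$\limsup_{k\to\infty}\frac{n!}{k^n}\big(h_k-h_k(\varphi)\big)\le|U|.\tag{5}$$

To my knowledge, the uniform bound (4) and the direct proof of (5) are new. Inequality (5) is the hard half of the volume formula. Inequality (4) turns the passage from potentials to rays into dominated convergence.

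The proofs of Theorems A and B use none of the machinery listed above. In particular, the volume formula is proved for arbitrary $u$ directly, without approximating $u$ and without Morse inequalities. No result of [DX1], [DX2] or [X2] is used.

## 2. Tools

We use textbook facts freely: compactness of quasi-psh functions, the lemmas of Hartogs and Choquet, Kiselman's minimum principle, Bedford–Taylor theory, Siu's decomposition, coherence of multiplier ideals, and log resolutions. We also quote six general results, all older than [DX1].

**(T1)** [Hö, Theorem 4.4.5]. If $\psi$ is psh on the unit ball of $\mathbb C^n$, $\psi(0)=0$ and $\psi<1$, then $\int_{|z|<1/2}e^{-\psi}d\lambda\le C_n$.

**(T2)** (Hörmander's estimate; [De, Ch. 5].) Let $M$ be a line bundle with a singular metric such that $M\otimes K_X^{-1}$ has curvature current at least $b\omega$, with $b>0$. Every square-integrable $\bar\partial$-closed $M$-valued $(0,1)$-form $\alpha$ equals $\bar\partial g$ for some $g$ with $\int|g|^2\le C_nb^{-1}\int|\alpha|^2$.

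**(T3)** (Ohsawa–Takegoshi extension from a point; [De, Chs. 12–13].) There are $p,C$ with the following property. For all $u\in\mathrm{PSH}$, $k\ge1$ and $x$ with $u(x)>-\infty$, some $s\in H^0(X,L^{k+p})$ satisfies $|s(x)|^2=e^{ku(x)}$ and $\int|s|^2e^{-ku}\le C$.

For a prime divisor $D$ on a smooth modification $\pi:Y\to X$, let $\nu_D(u)$ be the generic Lelong number of $u\circ\pi$ along $D$, normalized by $\nu_D(\log|f|^2)=\operatorname{ord}_Df$. It is additive, turns maxima into minima, and is upper semicontinuous under $L^1$ convergence of $C\omega$-psh functions. Put $A_D=1+\operatorname{ord}_D\operatorname{Jac}\pi$. Changing variables near a general point of $D$ gives
$$\int_X|s|^2e^{-ku}<\infty\ \Longrightarrow\ \operatorname{ord}_Ds\ge k\nu_D(u)-A_D.\tag{6}$$

**(T4)** [BFJ, Theorem A], with strong openness [GZ]. We have $\mathcal I(cu)=\mathcal I(cv)$ for all $c>0$ if and only if $\nu_D(u)=\nu_D(v)$ for all $D$.

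**(T5)** [WN], [DDL1, Theorems 1.1, 2.3, 3.8]. The masses $m_i$ are increasing for $\preceq$ and continuous along sequences increasing almost everywhere. Moreover $m(P[u])=m(u)$ and $\omega_{P[u]}^n\le\mathbf 1_{\{P[u]=0\}}\omega^n$.

By multilinearity, we also have
$$m_i((1-\varepsilon)v+\varepsilon w)\ge(1-\varepsilon)^nm_i(v)\qquad(0\le\varepsilon\le1).\tag{7}$$

**(T6)** [DDL3, Lemma 4.3]. Suppose $u\preceq v$, $0<\varepsilon<1$ and $m(u)>(1-\varepsilon^n)m(v)$. Then $(1-\varepsilon)v+\varepsilon w\preceq u$ for some $w\in\mathrm{PSH}$.

The volume formula (2) needs neither (T3) nor (T6).

Finally, let $\beta_k=\sum|s_i|^2$ for an $L^2$-orthonormal basis of $H_k$. Equivalently, $\beta_k(x)=\max_{\|s\|=1}|s(x)|^2$. We need only the elementary bound
$$\sup_X\beta_k\le(1+o(1))\,k^n/n!.\tag{8}$$
To prove it, choose coordinates and a frame at $x$ in which the weight of $L$ is $|z|^2+O(|z|^3)$. Apply the submean inequality against $e^{-k|z|^2}d\lambda$ on the ball $|z|<k^{-2/5}$.

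## 3. Proof of Theorem 1

Fix $0<\varepsilon\le1$ and $R\ge1$. Constants are independent of $\varphi,k,\varepsilon,R$. Let $K=\{\varphi=0\}=X\setminus U$ be the contact set.

**Step 1: gaining positivity.** Fix $p_0$ such that $L^j$ is globally generated for $j\ge p_0$ and $T\otimes L^{p_0}\otimes K_X^{-1}$ has semipositive curvature. Put
$$\ell=k+\lceil\varepsilon k\rceil+p_0,\qquad W=\Big\{s\in H_\ell:\int_X|s|^2e^{-k\varphi}<\infty\Big\}.$$
A general section of $L^{\ell-k}$ vanishes identically on none of the finitely many associated subvarieties of $\mathcal O_X/\mathcal I(k\varphi)$. It is therefore a nonzerodivisor on this sheaf, and multiplication by it embeds $H_k/H_k(\varphi)$ in $H_\ell/W$. Thus
$$h_k-h_k(\varphi)\le\dim W^\perp,\tag{9}$$
where the complement is taken in $H_\ell$ for the unweighted $L^2$ norm $\|\cdot\|$.

**Step 2: the weight is harmless near $K$.** Around each $y\in X$, the form $\omega$ has a potential $\gamma$ with $|\gamma|\le C|z|^2$, in coordinates centred at $y$ and uniformly in $y$. If $y\in K$, the psh function $k(\varphi+\gamma)$ vanishes at $y$. It is less than $1$ on a ball of radius comparable to $k^{-1/2}$. Rescale and apply (T1). For a small fixed $\delta>0$ and $\rho=\delta/\sqrt k$, this gives
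$$\int_{B(y,3\rho)}e^{-k\varphi}\le C\rho^{2n}\qquad(y\in K).$$
Since $\ell\rho^2\le C$, the submean inequality gives
$$|s(x)|^2\le C\rho^{-2n}\int_{B(x,\rho)}|s|^2\qquad(s\in H_\ell,\ x\in X).$$
Let $G=\{\operatorname{dist}(\cdot,K)<\rho\}$; distances to the empty set are infinite. A ball of radius $\rho$ that meets $G$ lies in $B(y,3\rho)$ for some $y\in K$. By Fubini's theorem,
$$\int_G|s|^2e^{-k\varphi}\le C\rho^{-2n}\int_{z\in X}|s(z)|^2\int_{G\cap B(z,\rho)}e^{-k\varphi}\le C\|s\|^2.\tag{10}$$

**Step 3: cutting off.** Put
$$\chi=\min\Big(1,\frac{\operatorname{dist}(\cdot,X\setminus G)}{R\rho}\Big),\qquad\Omega_k=\{\chi<1\}.$$
The function $\chi$ is Lipschitz and $|\bar\partial\chi|^2\le Ck/R^2$. Both $\chi$ and $\bar\partial\chi$ vanish almost everywhere outside $G$.

With the weight $e^{-k\varphi}$, the bundle $T\otimes L^\ell\otimes K_X^{-1}$ has curvature at least $\varepsilon k\omega$. Let $s\in W^\perp$ with $\|s\|=1$. By (T2) and (10), there is $g$ with $\bar\partial g=s\,\bar\partial\chi$ and
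$$\|g\|^2\le\int_X|g|^2e^{-k\varphi}\le\frac{C}{\varepsilon k}\cdot\frac{k}{R^2}\int_G|s|^2e^{-k\varphi}\le\eta^2,\qquad\eta:=\frac{C_0}{R\sqrt\varepsilon}.$$
The section $\chi s-g$ is holomorphic. By this estimate and (10) it lies in $W$, so it is orthogonal to $s$. Hence
$$\int_X\chi|s|^2=\langle g,s\rangle\le\eta,\qquad\text{and so}\qquad\int_{\Omega_k}|s|^2\ge1-\eta.$$
Sum over an orthonormal basis of $W^\perp$ and use (9). For $\eta<1$ we obtain
$$h_k-h_k(\varphi)\le(1-\eta)^{-1}\,|\Omega_k|\,\sup_X\beta_\ell.\tag{11}$$

**Step 4: the volume of $\Omega_k$.** If $x\in\Omega_k$, there is $y\notin G$ within distance $R\rho$ of $x$. Then $B(y,\rho)\subset U$, and therefore
$$\mathbf 1_{\Omega_k}(x)\le C\rho^{-2n}\,\big|U\cap B(x,(R+1)\rho)\big|.\tag{12}$$
Integrating in $x$ gives $|\Omega_k|\le C(R+1)^{2n}|U|$. Take $\varepsilon=1$ and $R=1+2C_0$. Then (8) and (11) give (4).

For fixed $R$, Lebesgue's density theorem shows that the right side of (12) tends to $0$ as $k\to\infty$, for almost every $x\in K$. Thus $\limsup_k|\Omega_k|\le|U|$. By (8) and (11), the left side of (5) is at most
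$$(1-\eta)^{-1}(1+\varepsilon)^n|U|.$$
Let $R\to\infty$ and then $\varepsilon\to0$. ∎

## 4. The volume formula

We first express masses as volumes of contact sets. The next formula is due to Di Nezza and Trapani [DT]; we include a short proof.

**Lemma 2.** $m(u)=|\{P[u]=0\}|$.

*Proof.* Let $\varphi=P[u]$ and $K=\{\varphi=0\}$. By (T5) it suffices to show $\omega_\varphi^n\ge\mathbf 1_K\omega^n$. We may replace $\varphi$ by $\max(\varphi,-1)$, since this does not change $\mathbf 1_K\omega_\varphi^n$.

Work in a chart, and let $x$ be a density point of $K$. The functions $z\mapsto\delta^{-2}\varphi(x+\delta z)$ are nonpositive and uniformly quasi-psh. They tend to $0$ in measure as $\delta\to0$, hence in $L^1_{\rm loc}$ by compactness. For a standard mollifier $\theta_\delta$, it follows that $dd^c(\varphi*\theta_\delta)(x)\to0$.

Let $\gamma$ be a local potential of $\omega$. The positive forms $(dd^c((\gamma+\varphi)*\theta_\delta))^n$ thus tend to $\omega^n$ almost everywhere on $K$. They tend weakly to $\omega_\varphi^n$ by Bedford–Taylor. Fatou's lemma concludes. ∎

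**Lemma 3.** *The function $Q[u]$ is the largest $v\in\mathrm{PSH}$ such that $v\le0$ and $\nu_D(v)\ge\nu_D(u)$ for all $D$. Moreover*
$$P[u]\le Q[u],\qquad \nu_D(Q[u])=\nu_D(u),\qquad H_k(Q[u])=H_k(u),\qquad a(u)=|\{Q[u]=0\}|\ge m(u).$$

*Proof.* The family of such $v$ is stable under maxima and $L^1$ limits. By Choquet's lemma it has a largest element $w$. It contains every $v\le0$ with $v\preceq u$, so $P[u]\le w$ and $\nu_D(w)=\nu_D(u)$. By (T4), $w=Q[u]$ and $H_k(w)=H_k(u)$. The family also contains every $v\le 0$ with $v\preceq w$, so $P[w]=w$. Apply Lemma 2. ∎

In particular, $Q$ and $a$ are increasing for $\preceq$.

**Lemma 4.** *Let $v_k$ be quasi-psh, with $\liminf_k\nu_D(v_k)\ge\nu_D(u)$ for every $D$.*

*(a) If $v_k$ is $(1+o(1))\omega$-psh and $\sup_Xv_k\le o(1)$, then $\limsup_kv_k\le Q[u]$ everywhere.*

*(b) If $v_k\in\mathrm{PSH}$, then $\limsup_km(v_k)\le a(u)$.*

*Proof.* (a) Fix $x$ at which the upper limit is finite, and pass to a subsequence realizing it. A further subsequence converges in $L^1$ to some $v\in\mathrm{PSH}$ with $v\le0$. By semicontinuity, $\nu_D(v)\ge\nu_D(u)$ for all $D$. Hartogs' lemma and Lemma 3 give $\lim v_k(x)\le v(x)\le Q[u](x)$.

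(b) Apply (a) to $Q[v_k]$. A point where $Q[u]<0$ lies in only finitely many of the sets $\{Q[v_k]=0\}$. Since $m(v_k)\le|\{Q[v_k]=0\}|$, Fatou's lemma concludes. ∎

**Proof of (2).** Inequality (5) for $\varphi=Q[u]$, together with Lemma 3, gives
$$\liminf_k\frac{n!}{k^n}h_k(u)\ge V-|\{Q[u]<0\}|=a(u).$$

For the upper bound we show that the partial Bergman function decays off the contact set, following the strategy of [Be] and [RW2]. Let $\beta_k^u\le\beta_k$ be the Bergman function of the subspace $H_k(u)$, for the unweighted norm. Then $h_k(u)=\int_X\beta_k^u$.

Fix $x$ with $Q[u](x)<0$. Whenever $H_k(u)\neq0$, choose a unit vector $s_k\in H_k(u)$ with $|s_k(x)|^2=\beta_k^u(x)$. By (6) and (8), Lemma 4(a) applies to $v_k=k^{-1}\log|s_k|^2$. Hence $\beta_k^u(x)=e^{kv_k(x)}\to0$. By (8) and Fatou's lemma,
$$\limsup_k\frac{n!}{k^n}h_k(u)\le|\{Q[u]=0\}|=a(u).\qquad∎$$

## 5. The closure of algebraic singularity types

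Call $u$ *good* if $a(u)=m(u)$.

Potentials with analytic singularity type are good. Indeed, the integral closures of the local ideals $(f_j)$ glue to a coherent ideal. On a log resolution $\pi$ of it, $u\circ\pi=\sum c_i\log|s_{D_i}|^2+O(1)$. Since $\nu_{D_i}(Q[u])=c_i$, Siu's decomposition gives $Q[u]\preceq u$.

For a subspace $W\subset H^0(X,L^N)$ put
$$\mathrm{FS}(W)=\frac1N\log\sup\{|s|^2:s\in W,\ \sup_X|s|\le1\}.$$
If $W\ne0$, this function is $\omega$-psh. It differs by a bounded function from $N^{-1}\log\sum|s_i|^2$ for a basis $(s_i)$ of $W$, so its type is algebraic. For $u\le0$, (T3) gives
$$u\preceq\tfrac{k}{k+p}\,u\preceq\mathrm{FS}\big(H^0(X,L^{k+p}\otimes\mathcal I(ku))\big).\tag{13}$$

The idea of using (T6) to control $Q$, as in the next lemma, is taken from [DX1].

**Lemma 5.** *Suppose that $u_j\preceq v_j$, $\liminf m(v_j)>0$ and $m(v_j)-m(u_j)\to0$. Then $a(v_j)-a(u_j)\to0$ and $d_{\mathcal S}([u_j],[v_j])\to0$.*

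*Proof.* For large $j$, (T6) gives $\varepsilon_j\to0$ and $w_j$ with $(1-\varepsilon_j)v_j+\varepsilon_jw_j\preceq u_j$. By Lemma 3,
$$(1-\varepsilon_j)Q[v_j]+\varepsilon_jQ[w_j]\le Q[u_j].$$
By (7) and monotonicity,
$$(1-\varepsilon_j)^na(v_j)\le a(u_j)\le a(v_j),\qquad(1-\varepsilon_j)^nm_i(v_j)\le m_i(u_j)\le m_i(v_j).$$
All these masses are at most $V$. Now use (1). ∎

**End of the proof of Theorem A.** Assume $m(u)>0$ and, without loss of generality, $u\le0$. Condition (i) says that $u$ is good.

(ii)⇒(i) follows from $m(P[u])=m(u)$.

(i)⇒(ii). For every $\varepsilon\in(0,1)$, (T6) gives $w_\varepsilon$ with $\sup_X w_\varepsilon=0$ and $(1-\varepsilon)Q[u]+\varepsilon w_\varepsilon\preceq u$. The left side is nonpositive, so it is at most $P[u]$. The $w_\varepsilon$ are bounded in $L^1$. Letting $\varepsilon\to0$ gives $Q[u]\le P[u]$.

(i)⇒(iii). Let $u_k$ be the right side of (13). By (6), $\nu_D(u_k)\ge(k\nu_D(u)-A_D)/(k+p)$. By Lemma 4(b), $\limsup m(u_k)\le a(u)=m(u)$. Since $u\preceq u_k$, we get $m(u_k)\to m(u)$. Lemma 5 gives $[u_k]\to[u]$.

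(iii)⇒(iv) is trivial.

(iv)⇒(i). Let $[u_j]\in\mathcal A$ tend to $[u]$, and put $v_j=\max(u,u_j)$. By (1), both $m(v_j)$ and $m(u_j)$ tend to $m(u)$. Apply Lemma 5 to $u\preceq v_j$ and to $u_j\preceq v_j$. It gives
$$a(u)=\lim a(u_j)=\lim m(u_j)=m(u).\qquad∎$$

## 6. Rays: proof of Theorem B

### 6.1 Definitions and standard facts

We use the following basic properties of $\mathcal E^1$; see [Da2, Chs. 2–3] and [BDL, Proposition 5.1].

- A geodesic segment is the largest subgeodesic whose boundary limits lie below its endpoints. This is the comparison principle. If the endpoints decrease to limits in $\mathcal E^1$, the geodesics decrease to the geodesic joining those limits.
- The energy $E$ is increasing, affine along geodesics, and continuous along decreasing sequences. A decreasing sequence of bounded energy has its limit in $\mathcal E^1$.
- We have $d_1(u,v)=E(u)+E(v)-2E(P(u,v))$, where $P(u,v)\in\mathcal E^1$ is the largest $\omega$-psh function below $u$ and $v$. The distance between two geodesics is convex in $t$.

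In particular, $d_1^c(r,r')=E(r')-E(r)$ when $r\le r'$.

Let $N$ be such that $\bigoplus_lH^0(X,L^{lN})$ is generated in degree one; every large $N$ has this property. A *filtration* is a family of subspaces $F_l^\lambda\subset H^0(X,L^{lN})$, decreasing and left-continuous in $\lambda\in\mathbb R$, with $F_l^\lambda F_{l'}^{\lambda'}\subset F_{l+l'}^{\lambda+\lambda'}$. We require $F_l^\lambda$ to be everything for $\lambda\le-Cl$ and zero for $\lambda>Cl$. Put
$$\psi_\tau=\operatorname{usc}\sup_{l\ge1}\mathrm{FS}(F_l^{lN\tau}),\qquad\tau^+=\sup\{\tau:\psi_\tau\not\equiv-\infty\}.\tag{14}$$
Taking powers of sections shows that $\mathrm{FS}(F_l^{lN\tau})$ increases almost everywhere to $\psi_\tau$ along $l=j!$.

The ray induced by the filtration is $r_t=\operatorname{usc}\sup_\tau(\psi_\tau+t\tau)$. It belongs to $\mathcal R^1$, and $\hat r_\tau=\psi_\tau$ for $\tau\ne\tau^+$; see [RW1, §7] and [DDL2, Theorem 1.3]. These rays form $\mathcal F$.

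The subset $\mathcal T$ comes from filtrations with integer jumps that are generated in degree one:
$$F_l^\lambda=\sum_{\lambda_i\in\mathbb Z,\ \lambda_1+\dots+\lambda_l\ge\lambda}F_1^{\lambda_1}\cdots F_1^{\lambda_l}.\tag{15}$$
These are the Phong–Sturm rays of ample test configurations; see [BHJ, Proposition 2.15] and [RW1, §9].

### 6.2 Energy and contact sets

Let $r\in\mathcal R^1$. By Kiselman's principle, $\hat r_\tau$ is $\omega$-psh or identically $-\infty$; in the latter case put $m(\hat r_\tau)=0$. It is nonpositive, concave and decreasing in $\tau$, and $\hat r_\tau=\inf_{\sigma<\tau}\hat r_\sigma$.

When $\hat r_\tau\not\equiv-\infty$ we have, as observed in [Da1],
$$P[\hat r_\tau]=\hat r_\tau.\tag{16}$$
Indeed, let $v\in\mathrm{PSH}$ satisfy $v\le0$ and $v\le\hat r_\tau+C$. Comparison on $[0,S]$ gives $v+t\tau-Ct/S\le r_t$. Letting $S\to\infty$ gives $v\le\hat r_\tau$.

By convexity, the initial velocity of $r$ is $\dot r=\lim_{t\downarrow0}r_t/t=\inf_{t>0}r_t/t$. It satisfies the known formula
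$$V\,E(r)=\int_X\dot r.\tag{17}$$
For Chen's $C^{1,\bar1}$ geodesic from $0$ to a Kähler potential, this is the derivative of $E$ at $t=0$. In general, take Kähler potentials decreasing to $r_1$. The geodesics on $[0,1]$ decrease to $r$. Their initial velocities decrease to $\dot r$, because two infima commute. Monotone convergence gives (17).

By definition, $\{\hat r_\tau=0\}=\{\dot r\ge\tau\}$ (compare [RW2]). Lemma 2 and (16) therefore give
$$m(\hat r_\tau)=|\{\hat r_\tau=0\}|=|\{\dot r\ge\tau\}|.\tag{18}$$
The layer-cake formula turns (17) into
$$E(r)=\int_{-\infty}^0\Big(\frac{m(\hat r_\tau)}V-1\Big)d\tau\qquad\text{for normalized }r,\tag{19}$$
$$E(r)-E(q)=\frac1V\int_{\mathbb R}\big(m(\hat r_\tau)-m(\hat q_\tau)\big)d\tau\qquad\text{for }q\le r\text{ in }\mathcal R^1.\tag{20}$$

For the rest of §6, $r$ is normalized. Then $r_t$ decreases to $\hat r_0$, which lies in $\mathrm{PSH}$ by compactness. For $\sigma<\tau<0$, concavity and (7) give $m(\hat r_\tau)\ge(\tau/\sigma)^nm(\hat r_\sigma)$. By (18), $m(\hat r_\sigma)\to V$ as $\sigma\to-\infty$. Hence
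$$m(\hat r_\tau)>0\qquad\text{for all }\tau<0.\tag{21}$$

### 6.3 The inequality, and conditions (i) and (ii)

By (4) and (18), for all large $k$ and all $\tau<0$,
$$0\le1-\frac{h_k(\hat r_\tau)}{h_k}\le C\big(V-m(\hat r_\tau)\big).$$
The right side is integrable by (19). Dominated convergence and (2) show that the limit in (3) exists and that
$$J(r)=\int_{-\infty}^0\Big(\frac{a(\hat r_\tau)}V-1\Big)d\tau.\tag{22}$$
Comparing with (19) gives $J(r)\ge E(r)$, with equality exactly when $\hat r_\tau$ is good for almost every $\tau<0$.

Thus (ii) implies (i), and (i) implies equality. Conversely, assume equality. By Theorem A, (16) and (21), we have $Q[\hat r_\sigma]=\hat r_\sigma$ for almost every $\sigma<0$. Given $\tau\le0$, let such $\sigma$ increase to $\tau$. Then
$$\hat r_\tau\le Q[\hat r_\tau]\le Q[\hat r_\sigma]=\hat r_\sigma\downarrow\hat r_\tau,$$
which proves (ii).

### 6.4 Equality implies (iii)

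The following construction is a Legendre-transformed variant of the multiplier ideal approximation in [BBJ].

**Lemma 6.** *There are $r^N\in\mathcal T$ with $r\le r^N\le0$ and $\limsup_NE(r^N)\le J(r)$.*

*Proof.* Let $N$ be large and $k=N-p$, with $p$ as in (T3). For integers $\lambda$ put
$$F_1^\lambda=H^0\big(X,L^N\otimes\mathcal I(k\,\hat r_{(\lambda-1)/N})\big)\quad(\lambda\le0),\qquad F_1^\lambda=0\quad(\lambda>0).$$
By (4) with $T=L^p$, and by (18), the codimension of $F_1^\lambda$ is less than $1$ for $\lambda\ll0$. So (15) defines a filtration. By (T3), $F_1^0\neq 0$, so $\tau^+=0$. Let $r^N\in\mathcal T$ be its ray. Then $r^N\le0$.

Fix $\tau<0$ and let $\lambda=\lceil N\tau\rceil$. By (13) and (14),
$$\hat r_\tau\le\hat r_{(\lambda-1)/N}\preceq\mathrm{FS}(F_1^\lambda)\le\hat r^N_\tau.$$
By (16) for $r^N$, it follows that $\hat r_\tau\le\hat r_\tau^N$. Legendre inversion gives $r_t=\sup_{\tau<0}(\hat r_\tau+t\tau)\le r_t^N$.

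Now fix $D$ and put $f(\sigma)=\nu_D(\hat r_\sigma)$. This function is finite, convex and increasing on $(-\infty,0)$, hence continuous. The space $F_l^{lN\tau}$ is spanned by products $s_1\cdots s_l$ with $s_i\in F_1^{\lambda_i}$, $\lambda_i\le0$ and $\sum\lambda_i\ge lN\tau$. By (6) and Jensen's inequality,
$$\operatorname{ord}_D(s_1\cdots s_l)\ge\sum_i\Big(kf\big(\tfrac{\lambda_i-1}N\big)-A_D\Big)\ge l\Big(kf\big(\tau-\tfrac1N\big)-A_D\Big).$$
By (14) and the semicontinuity of $\nu_D$,
$$\nu_D(\hat r^N_\tau)\ge\frac kNf\big(\tau-\tfrac1N\big)-\frac{A_D}N\ \longrightarrow\ \nu_D(\hat r_\tau).$$
Lemma 4(b) gives $\limsup_Nm(\hat r_\tau^N)\le a(\hat r_\tau)$. Since $r\le r^N\le0$, the ray $r^N$ is normalized. Apply Fatou's lemma to (19) for $r^N$, and compare with (22). ∎

If $J(r)=E(r)$, then $d_1^c(r,r^N)=E(r^N)-E(r)\to0$. This proves (iii), which trivially implies (iv).

### 6.5 Condition (iv) implies equality

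We use the rooftop construction of [X1]. For any $r',r''\in\mathcal R^1$ there is $q\in\mathcal R^1$ with
$$q\le r',\qquad q\le r'',\qquad d_1^c(r',r'')=E(r')+E(r'')-2E(q).\tag{23}$$
To construct it, let $q^S$ be the geodesic on $[0,S]$ from $0$ to $P(r'_S,r''_S)$. By comparison, $q_t^S\le P(r'_t,r''_t)$, and therefore $q^S_t$ decreases in $S$. Also
$$E(q_t^S)=\frac t2\Big(E(r')+E(r'')-\frac{d_1(r'_S,r''_S)}S\Big).$$
So $q=\lim_{S\to\infty}q^S$ is a finite energy ray satisfying (23).

**Lemma 7.** *Let $r^j\to r$ in $\mathcal R^1$, with $r$ normalized. Then $m(\hat r^j_\tau)-m(\hat r_\tau)\to0$ in $L^1(\mathbb R)$. Along a subsequence, $m(\hat r_\tau^j)\to m(\hat r_\tau)$ and $a(\hat r_\tau^j)\to a(\hat r_\tau)$ for almost every $\tau<0$.*

*Proof.* Let $q^j$ be the ray given by (23) for $r^j$ and $r$. By (20), the nonnegative functions $m(\hat r_\tau)-m(\hat q_\tau^j)$ and $m(\hat r^j_\tau)-m(\hat q_\tau^j)$ tend to $0$ in $L^1(\mathbb R)$. Along a subsequence they tend to $0$ for almost every $\tau$. For such $\tau<0$, (21) lets us apply Lemma 5 to $\hat q^j_\tau\le\hat r_\tau$ and to $\hat q^j_\tau\le\hat r^j_\tau$. ∎

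If a potential $\psi_\tau$ in (14) has positive mass, it is good. Indeed, it is an increasing limit of potentials of algebraic type, so (T5) and Lemma 5 apply.

Now let $r^j\in\mathcal F$ tend to $r$, and pass to the subsequence of Lemma 7. Discard the countably many values $\tau^+$ belonging to the $r^j$. For almost every $\tau<0$, the potential $\hat r^j_\tau$ has positive mass for large $j$, by (21), and is therefore good. Hence
$$a(\hat r_\tau)=\lim_j a(\hat r^j_\tau)=\lim_j m(\hat r^j_\tau)=m(\hat r_\tau).$$
By §6.3, equality holds in (3). Theorem B is proved. ∎

## 7. Proof of Theorem C

By definition, $\Pi r$ is the maximal ray with the same non-Archimedean potential as $r$. We need only the following properties from its construction in [BBJ, §6]:

- $\Pi r\in\overline{\mathcal T}$ and $r\le\Pi r$;
- $\Pi$ preserves order and fixes every ray in $\mathcal T$;
- $\Pi$ commutes with adding $ct$, for $c\in\mathbb R$.

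Let $r$ be normalized. With $r^N$ from Lemma 6, we have $r\le\Pi r\le r^N\le0$. Theorem B and the monotonicity of $J$ give
$$J(r)\le J(\Pi r)=E(\Pi r)\le\limsup_NE(r^N)\le J(r).$$
Thus $E(\Pi r)=J(r)$.

Next, $J$ is continuous on normalized rays. This follows from (22), Lemma 7 and the generalized dominated convergence theorem, since $0\le V-a\le V-m$.

For any ray, $\sup_Xr_t=t\sup_Xr_1$; see [Da1] and [BBJ, §1]. The number $\sup_X r_1$ depends continuously on $r$, because $d_1(r_1,r'_1)\le d_1^c(r,r')$ and $d_1$-convergence implies $L^1$-convergence. Subtracting $t\sup_Xr_1$ therefore shows that $E\circ\Pi$ is continuous on all of $\mathcal R^1$.

Finally, let $r^j\to r$, and let $q^j$ be given by (23) for $r^j$ and $r$. Then $q^j\to r$, and $\Pi q^j$ lies below both $\Pi r^j$ and $\Pi r$. By the triangle inequality,
$$d_1^c(\Pi r^j,\Pi r)\le E(\Pi r^j)+E(\Pi r)-2E(\Pi q^j)\longrightarrow0.\qquad∎$$
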